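\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ort}{O}

\begin{document}

\title[Moments of genus invariants by Wirsing's method]{Moments of genus invariants\\ by Wirsing's method}
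\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamburd, Ghosh, Sarnak and Whang found asymptotic formulas for the $\ell$-adic and archimedean moments of the measures of genera and spinor genera of ternary quadratic forms. We give a short real-variable proof. One mean value estimate, proved here by Wirsing's method, treats the ordering by determinant, the ordering by measure, and the passage from genera to spinor genera. Neither packets nor the Landau--Selberg--Delange method are needed, and the condition linking the two exponents is removed.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Main results}\

By a \emph{form} we mean a primitive symmetric $3\times3$ integer matrix $F$ with determinant $D(F)>0$. The letters $G$ and $S$ stand for genera and spinor genera of forms. Put $c_\infty(F)=-1$ for definite $F$ and $c_\infty(F)=1$ for indefinite $F$. In the second case $\Ort_F(\Z)/\{\pm1\}$ acts on the hyperbolic plane, with quotient orbifold $\Sigma_F$. Gamburd, Ghosh, Sarnak and Whang \cite{GGSWb} attach to $F$ the \emph{measure}
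\[
\mu(F)=\begin{cases}12/|\Ort_F(\Z)|,& c_\infty(F)=-1,\\ 6\,|\chi_{\mathrm{orb}}(\Sigma_F)|,& c_\infty(F)=1,\end{cases}
\]
and write $\mu^*(G)$ and $\mu^*(S)$ for the sums of $\mu$ over the classes in $G$ and in $S$.

Fix a prime $\ell\geq5$, and write $x_{\ell'}=x|x|_\ell$ for $x\in\Q^*$. The numbers $\mu^*(G)$ and $\mu^*(S)$ are $\ell$-integral rationals. For such a number $x$ we read $|x|_\ell^\infty$ as $1$ if $x$ is an $\ell$-adic unit, and as $0$ otherwise. Set
\[
\alpha(\ell,\beta)=1-\frac1{\ell-1}+\frac1{\ell^{1+\beta}-1},\qquad -1<\beta\leq\infty .
\]
We give a single short proof of the following two theorems.

\begin{maintheorem}\label{thmA}
Let $\ell\geq5$ be prime, $-1<\beta\leq\infty$ and $-1<\gamma<\infty$. As $X\to\infty$,
\[
\begin{split}
\sum_{D(G)\leq X}|\mu^*(G)|_\ell^\beta\,\mu^*(G)^\gamma&\sim\sum_{D(S)\leq X}|\mu^*(S)|_\ell^\beta\,\mu^*(S)^\gamma\\
&\sim\frac{C_{\ell,\beta,\gamma}}{1+\gamma}\,X^{1+\gamma}(\log X)^{2^{1-\gamma}\alpha(\ell,\beta)-1},
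\end{split}
\]
where $C_{\ell,\beta,\gamma}>0$ is the Euler product \eqref{euler}. For $\varpi=\pm1$ and $(a,\ell)=1$, the terms with $c_\infty=\varpi$ and $(\mu^*)_{\ell'}\equiv a\pmod\ell$ make up asymptotically the fraction $\frac1{2(\ell-1)}$ of either sum.
\end{maintheorem}

\begin{maintheorem}\label{thmB}
Let $\ell\geq5$ be prime and $-1<\beta\leq\infty$. As $X\to\infty$,
\[
\sum_{\mu^*(G)\leq X}|\mu^*(G)|_\ell^\beta\sim\sum_{\mu^*(S)\leq X}|\mu^*(S)|_\ell^\beta\sim C'_{\ell,\beta}\,X(\log X)^{8\alpha(\ell,\beta)-1},
\]
where $C'_{\ell,\beta}>0$ is again given by \eqref{euler}. The last assertion of Theorem \ref{thmA} holds for these sums too.
\end{maintheorem}

\begin{corollary}\label{cor}
Order the genera, or the spinor genera, by $D$ or by $\mu^*$. For each $k$, those with $\ell^k\mid\mu^*$ have density one. The residues $(\mu^*)_{\ell'}$ are equidistributed in $(\Z/\ell\Z)^*$, and they remain so under the restriction $\ell\nmid\mu^*$.
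\end{corollary}

\begin{remark}\
\begin{enumerate}[label=\upshape\arabic*.]
\item These statements are Theorems A, A$'$ and B of \cite{GGSWb}, except that the first two assume in addition that $\min(\beta,0)+\min(\gamma,0)>-1$. Taking $\beta=\gamma$, we obtain the moments of $(\mu^*)_{\ell'}$ for every exponent above $-1$, in place of $-1/2$.
\item The range printed in \cite{GGSWb} includes $\gamma=\infty$. The formula has no meaning at that value, so we take $\gamma$ real.
\end{enumerate}
\end{remark}

\subsection{Outline of the proofs}\

The proof in \cite{GGSWb} partitions the genera according to \emph{packets}, which record the local data at the small primes and the highly ramified ones. For each packet it evaluates a family of twisted sums. This uses an extension of the Landau--Selberg--Delange theorem of \cite{GK} for Theorem \ref{thmA}, and continuation to the line $\Re(s)=1$ with a complex Tauberian theorem from \cite{BEPS} for Theorem \ref{thmB}. Bounds uniform in the packet then allow the results to be summed. Each ordering has its own packets and its own estimates.

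We work with all genera at once. The model is the identity
\[
\sum_{n\leq X}f(n)\log n=\sum_{m\leq X}f(m)\sum_{\substack{p^k\leq X/m\\ p\nmid m}}f(p^k)\log p^k
\]
for a multiplicative function $f\geq0$. If $f$ has mean $\kappa$ on the primes, the right side is about $\kappa X\sum_{m\leq X}f(m)/m$. By Karamata's theorem, this last sum is governed by the Euler product at \emph{real} $s>1$. The argument does not need $f(p)$ to be bounded, or the sizes of the objects counted to be integers. It therefore applies directly to genera in either ordering, and high ramification enters only through one convergent series.

Section \ref{sec:forms} recalls the classical facts on quadratic forms that we need. Section \ref{sec:prelim} proves an estimate for a sum over primes, and then the mean value estimate. In Section \ref{sec:proofs} we apply the latter to genera. We then apply it to a multiplicative majorant and its truncations, to discard the genera with several spinor genera. The two analytic theorems that we quote, those of Siegel--Walfisz and Karamata, are stated in Appendix \ref{app}.

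\subsection{Motivation and history}\

The first moment $(\beta,\gamma)=(0,1)$ goes back to Minkowski and Siegel \cite{Sie44}. The count $(\beta,\gamma)=(0,0)$ and the method of packets come from \cite{GGSWa}. The only earlier proof of the general case known to us is that of \cite{GGSWb}.

We keep three ideas from those two papers. These are the Euler product over genera, the splitting of primes by the $\ell$-adic valuation of $p\pm1$, and the observation that a second spinor genus forces the tamely ramified primes into the kernel of a quadratic character (see \cite[Secs.~2.4, 3 and App.~A]{GGSWb}). The combination of the identity above with a real Tauberian theorem is due to Wirsing \cite{Wir}. Proposition \ref{mean} adapts his argument to real-valued sizes and to labels in a finite group. Our contribution is to show that this one statement can replace both the complex analysis and the packets.

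\section{Quadratic forms and Siegel mass}\label{sec:forms}

\subsection{Local classes and genera}\

For a prime $p$, let $\Omega_p$ be the set of primitive nonsingular ternary forms over $\Z_p$, taken up to $\GL_3(\Z_p)$-equivalence \emph{and multiplication by $\Z_p^*$}. An element $g\in\Omega_p$ has \emph{type} $(i,j)$, where $0\leq i\leq j$, if its elementary divisors are $1,p^i,p^j$. Put $D(g)=p^{i+j}$. Put $c(g)=1$ if $g$ is isotropic over $\Q_p$, and $c(g)=-1$ otherwise.

By the Jordan decomposition \cite[Ch.~8]{Cas}, the number of elements of a given type is bounded absolutely. For odd $p$ there is one element of type $(0,0)$, and there are two of each of the types $(0,j)$ and $(j,j)$ with $j\geq1$. These two are distinguished by a \emph{sign} $\ve$, equal to $1$ if the Jordan constituent of rank two is isotropic and to $-1$ if not. When $j=1$ we have $c(g)=\ve$.

Let $1_p\in\Omega_p$ be the class of $x^2+y^2+z^2$. Let $\Omega$ be the set of families $(g_p)\in\prod_p\Omega_p$ with $g_p=1_p$ for all but finitely many $p$.

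\begin{lemma}\label{genera}
Localization is a bijection $G\mapsto(g_p)$ from the set of genera onto $\Omega$. Moreover $D(G)=\prod_pD(g_p)$ and $c_\infty(G)=\prod_pc(g_p)$.
\end{lemma}

\begin{proof}
The first formula is clear and the second is Hilbert reciprocity. Given $(g_p)\in\Omega$, put $d=\prod_pD(g_p)$. Multiplying a ternary form by a unit $u$ multiplies its determinant by $u^3$, and gives an equivalent form if $u$ is a square. Hence $g_p$ contains exactly one $\GL_3(\Z_p)$-class of determinant $d$. There is also exactly one real class of positive determinant with $c_\infty=\prod_pc(g_p)$. So at most one genus maps to $(g_p)$. Such a genus exists, because reciprocity is the only obstruction to finding an integral form with prescribed localizations of determinant $d$ \cite[Ch.~6, Thm.~1.3 and Ch.~9, Sec.~1]{Cas}.
\end{proof}

From now on we identify genera with elements of $\Omega$.

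\subsection{Local measures}\

Siegel's mass formula \cite{Sie35} reads $\mu^*(G)=\prod_p\mu^*(g_p)$ in both signatures. Here $\mu^*(g)=2(1-p^{-2})m_p(g)$ for odd $p$, and $\mu^*(g)=3m_2(g)$ for $p=2$, where $m_p$ is the $p$-mass of Conway and Sloane \cite{CS}.\footnote{The normalization depends only on the signature. It can be checked on the one-class genera of $x^2+y^2+z^2$ and $x^2-y^2-z^2$, whose measures are $1/4$ and $3/4$ and whose $2$-masses are $1/12$ and $1/4$.} The $p$-mass is defined by counting automorphs modulo powers of $p$, so multiplication by a unit does not change it.

By \cite{CS}, $m_p(g)$ is a cross term, equal to $p^j$ in type $(i,j)$, times factors attached to the Jordan constituents. For odd $p$, a constituent of rank $1$, $2$ or $3$ gives $\frac12$, $\frac12(1-\ve/p)^{-1}$ or $\frac12(1-p^{-2})^{-1}$ respectively. Thus for odd $p$
\begin{equation}\label{mass}
\mu^*(g)=\begin{cases}
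1,& j=0,\\
\frac12\,p^{j-1}(p+\ve),& j\geq1\text{ and }i\in\{0,j\},\\
\frac14\,p^{j-2}(p^2-1),& 0<i<j.
\end{cases}
\end{equation}
For $p=2$ the factors other than the cross term are a bounded power of $2$ and boundedly many of the numbers $\frac12,\frac13,\frac23$. Consequently, for every $p$,
\begin{equation}\label{size}
\mu^*(g)\asymp p^j,\qquad 0\leq v_\ell(\mu^*(g))\leq\begin{cases}v_\ell(p^2-1),&p\neq\ell,\\ j,&p=\ell.\end{cases}
\end{equation}

\subsection{Spinor genera}\

Call $g\in\Omega_p$ \emph{exceptional} if $p$ is odd and $0<i<j$. Let $r(G)$ be the product of the primes at which $G$ is exceptional, and let $\sg(G)$ be the number of spinor genera in $G$.

\begin{lemma}\label{spinor}
Let $G$ be a genus.
\begin{enumerate}[label=\upshape\arabic*.]
\item $\sg(G)$ divides $2^{2+\omega(r(G))}$, where $\omega$ counts prime factors.
\item If $\sg(G)>1$, there is a nontrivial primitive real Dirichlet character $\rho$, of conductor dividing $8r(G)$, such that $\rho(p)=1$ at every odd $p$ where $G$ has $j=1$.
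\item $\mu^*(S)=\mu^*(G)/\sg(G)$ for every spinor genus $S\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 3 is Kneser's theorem \cite{Kne}. For the others, take $F\in G$ and let $U_p=\sn(\SO_F(\Z_p))\subseteq\Q_p^*$ be the group of spinor norms, with $\Z_\infty=\R$. It contains all squares. By \cite[102:7]{OM}, $\sg(G)$ is the index in the id\`ele group of the subgroup generated by $\Q^*$ and the id\`eles in $\prod_{p\leq\infty}U_p$. So $\sg(G)$ is the order of the group of id\`ele class characters trivial on every $U_p$. We view these as primitive real Dirichlet characters $\rho$.

Let $p$ be odd and $p\nmid r(G)$. Over $\Z_p$ the form $F$ has an orthogonal summand $p^k(ux^2+vy^2)$ with $u,v$ units. The form $ux^2+vy^2$ represents every unit, and the reflections in the representing vectors lie in $\Ort_F(\Z_p)$. Products of two of them show that $\Z_p^*\subseteq U_p$, so $\rho$ is unramified at $p$. Its conductor therefore divides $8r(G)$, which gives part 1. If $j=1$, the product of the reflections in the first and last vectors of a diagonal basis has spinor norm of odd valuation. Then $U_p=\Q_p^*$ and $\rho(p)=1$, which gives part 2.
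\end{proof}

\section{Preliminary asymptotics}\label{sec:prelim}

For the rest of the paper the following are fixed, and implied constants may depend on them:
\begin{enumerate}[label=\upshape\arabic*.]
\item a prime $\ell\geq5$, and exponents $-1<\beta\leq\infty$ and $-1<\gamma<\infty$;
\item $\tau=\max(-\beta,0)$, and a number $\sigma$ with $\max\bigl(\frac12,\tau,\frac{1-\gamma}2\bigr)<\sigma<1$.
\end{enumerate}

\subsection{A sum over primes}

\begin{lemma}\label{primes}
Let $\cP$ be the set of primes in a fixed union of residue classes modulo $q$. For $\ve=\pm1$ and $a\in(\Z/\ell\Z)^*$ there is a constant $\alpha_{\ve,a}\geq0$, depending on $\cP$, such that
\[
\sum_{\substack{p\leq t,\ p\in\cP\\ (p+\ve)_{\ell'}\equiv a\ (\mathrm{mod}\ \ell)}}|p+\ve|_\ell^\beta\log p=\alpha_{\ve,a}\,t+O_q\Bigl(\frac t{\log t}\Bigr),\qquad t\geq2.
\]
If $\cP$ consists of all primes, then $\sum_a\alpha_{\ve,a}=\alpha(\ell,\beta)$, and $\alpha_{\ve,a}>0$ for $a\neq\ve$.
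\end{lemma}

\begin{proof}
For $k\geq0$, consider the primes $p\in\cP$ with $p+\ve\equiv a\ell^k\pmod{\ell^{k+1}}$. Let $\delta_k\leq\ell^{-k}$ be their density among all primes, and let $\theta_k(t)$ be the sum of $\log p$ over those up to $t$. They form at most $q$ classes modulo $q\ell^{k+1}$, and at most $(t+1)\ell^{-k}$ of them are $\leq t$. This count and the Siegel--Walfisz theorem give, uniformly in $k$,
\[
\theta_k(t)-\delta_kt\ll\min\Bigl(\frac{t\log t}{\ell^k},\frac t{(\log t)^B}\Bigr)\leq\ell^{-k\sigma}\frac t{\log t}.
\]
Here we took $B=(1+\sigma)/(1-\sigma)$ and used $\min(x,y)\leq x^\sigma y^{1-\sigma}$. Multiply by $|\ell^k|_\ell^\beta\leq\ell^{k\tau}$ and sum over $k$. Since $\tau<\sigma$, the formula follows with $\alpha_{\ve,a}=\sum_k|\ell^k|_\ell^\beta\,\delta_k$.

If $\cP$ consists of all primes, then $\delta_k=\ell^{-k}/(\ell-1)$, except that $\delta_0=0$ when $a=\ve$. This gives the last statement.
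\end{proof}

\subsection{A mean value estimate}

\begin{definition}
An \emph{atom at $p$} is an element of $\Omega_p\setminus\{1_p\}$. The atoms of $G=(g_p)$ are its coordinates $g_p\neq1_p$. A function $f$ on $\Omega$ is \emph{multiplicative} if it is given as $f(G)=\prod_pf(g_p)$, with $f(1_p)=1$ for odd $p$.
\end{definition}

Let $N$, $w$ and $\lambda$ be multiplicative, with values in $(0,\infty)$, in $[0,\infty)$ and in a finite abelian group $\cA$ respectively. They are the size, the weight and the label of a genus. We assume that $w(1_2)>0$, and that for each $t$ only finitely many atoms have $N(g)\leq t$. In this subsection $g$ and $h$ always denote atoms.

\begin{proposition}\label{mean}
Suppose that the following hold.
\begin{enumerate}[label=\upshape(\roman*)]
\item $\displaystyle\sum_p\Bigl(\sum_{g\text{ at }p}w(g)N(g)^{-\sigma}\Bigr)^2<\infty$.
\item For each $b\in\cA$ there is $\kappa_b\geq0$ such that, for $t\geq2$,
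\[
\Theta_b(t):=\sum_{N(g)\leq t,\ \lambda(g)=b}w(g)\log N(g)=\kappa_bt+O\Bigl(\frac t{\log t}\Bigr).
\]
\item $\kappa:=\sum_b\kappa_b>0$, and the $b$ with $\kappa_b>0$ generate $\cA$.
\end{enumerate}
Then $K=\lim_{s\downarrow1}(s-1)^\kappa\sum_Gw(G)N(G)^{-s}$ exists and is positive, and for each $a\in\cA$
\[
M_a(X):=\sum_{N(G)\leq X,\ \lambda(G)=a}w(G)\sim\frac K{|\cA|\,\Gamma(\kappa)}\,X(\log X)^{\kappa-1}.
\]
\end{proposition}

\begin{proof}
Divide $N$, $w$ and $\lambda$ on $\Omega_2$ by their values at $1_2$. The conclusion is replaced by an equivalent one. The hypotheses are preserved, because by (i) the atoms at $2$ contribute $O(t^\sigma\log t)$ to $\Theta_b(t)$. So we may assume that all three functions equal $1$ at $1_2$. Note that $N$ is bounded away from $0$ on $\Omega$, and that only finitely many $G$ have $N(G)\leq X$.

\medskip
\noindent\textit{The Euler product}:\quad
For $1<s\leq2$ put $R_b(s)=\sum_{\lambda(g)=b}w(g)N(g)^{-s}$. By (ii),
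\[
-R_b'(s)=s\int_0^\infty\frac{\Theta_b(t)}{t^{s+1}}\,dt=\frac{\kappa_b}{s-1}+O\Bigl(\log\frac2{s-1}\Bigr).
\]
The error is integrable, so $R_b(s)+\kappa_b\log(s-1)$ has a finite limit as $s\downarrow1$. For a character $\psi$ of $\cA$, let $z_p=\sum_{g\text{ at }p}\psi(\lambda(g))w(g)N(g)^{-s}$. Then
\[
\sum_G\frac{\psi(\lambda(G))w(G)}{N(G)^s}=\prod_p(1+z_p)=\exp\Bigl(\sum_b\psi(b)R_b(s)\Bigr)\prod_p(1+z_p)e^{-z_p}.
\]
By (i) the last product converges uniformly on $1\leq s\leq2$ to a continuous function, which is positive when $\psi=1$. Hence $K$ exists and is positive. When $\psi\neq1$ we have $\sum_b\kappa_b\Re\psi(b)<\kappa$ by (iii), so the series is $o((s-1)^{-\kappa})$. Orthogonality of characters and Karamata's theorem now give, for each $a$,
\begin{equation}\label{logmean}
\sum_{N(G)\leq X,\ \lambda(G)=a}\frac{w(G)}{N(G)}\sim L(X):=\frac{K(\log X)^\kappa}{|\cA|\,\Gamma(\kappa+1)}.
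\end{equation}

Let $\phi$ be a locally bounded function on $(0,\infty)$ that vanishes near $0$ and satisfies $\phi(t)/t\to\eta$ as $t\to\infty$. Then, with $H$ running over $\Omega$,
\begin{equation}\label{smooth}
\sum_{\lambda(H)=a}w(H)\,\phi\Bigl(\frac X{N(H)}\Bigr)=(\eta+o(1))\,XL(X).
\end{equation}
Indeed, the summand is $Xw(H)/N(H)$ times the bounded quantity $\phi(t)/t$, where $t=X/N(H)$. For a large fixed $t_0$ this quantity is close to $\eta$ when $t\geq t_0$, and is zero when $t<1/t_0$. The remaining terms contribute $o(XL(X))$ by \eqref{logmean}, since $L(Xt_0)\sim L(X/t_0)$.

\medskip
\noindent\textit{Removing an atom}:\quad
In $M_a(X)\log X$, write
\[
\log X=\log\frac X{N(G)}+\sum_{g\text{ atom of }G}\log N(g).
\]
The first term contributes $o(XL(X))$, by \eqref{smooth} with $\phi(t)=\max(\log t,0)$. In the second, let $H$ be the genus obtained from $G$ on replacing $g$ by $1_p$. We get the sum of $w(H)w(g)\log N(g)$ over the pairs $(g,H)$ such that $N(g)N(H)\leq X$, $\lambda(g)\lambda(H)=a$, and $H$ has no atom at the prime of $g$. Without this last condition the sum is
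\[
\sum_{b\in\cA}\ \sum_{\lambda(H)=ab^{-1}}w(H)\,\Theta_b\Bigl(\frac X{N(H)}\Bigr)=(\kappa+o(1))\,XL(X),
\]
by (ii) and \eqref{smooth}.

In each pair that we have added, $H$ consists of an atom $h$ at the prime of $g$ and a remainder $H'$. The added pairs thus contribute at most $\sum_{H'}w(H')E(X/N(H'))$ in absolute value, where
\[
E(t)=\sum_p\sum_{\substack{g,h\text{ at }p\\ N(g)N(h)\leq t}}w(g)w(h)\,|\log N(g)|.
\]
In this sum $|\log N(g)|\ll\log(t+2)$ and $1\leq t^\sigma(N(g)N(h))^{-\sigma}$. So $E(t)\ll t^\sigma\log(t+2)$ by (i), and $E$ vanishes near $0$. By \eqref{smooth} the added pairs contribute $o(XL(X))$. Hence $M_a(X)\log X\sim\kappa XL(X)$, as required.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}\label{sec:proofs}

We prove both theorems together, with the following choices:
\begin{enumerate}[label=\upshape\arabic*.]
\item for Theorem \ref{thmA}, $N=D$ and $\nu=1$;
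\item for Theorem \ref{thmB}, $N=\mu^*$, $\nu=2$ and $\gamma=0$.
\end{enumerate}
In both cases let $\cA=\{\pm1\}\times(\Z/\ell\Z)^*$ and
\[
w=|\mu^*|_\ell^\beta\Bigl(\frac{\mu^*}N\Bigr)^\gamma,\qquad \lambda=\bigl(c_\infty,\,(\mu^*)_{\ell'}\bmod\ell\bigr),\qquad \kappa=\nu^2\,2^{1-\gamma}\alpha(\ell,\beta).
\]
These formulas define $N$, $w$ and $\lambda$ on genera and on spinor genera. On genera they are multiplicative by Section \ref{sec:forms}, and \eqref{size} gives the two assumptions made before Proposition \ref{mean}.

\subsection{Genera}\label{sec:gen}\

Call an atom at an odd prime \emph{tame} if it has type $(0,1)$, or if it has type $(1,1)$ and $N=\mu^*$. At each odd $p$ there are $\nu$ tame atoms of each sign $\ve$. They have $N(g)=p$ when $\nu=1$ and $N(g)=(p+\ve)/2$ when $\nu=2$, and by \eqref{mass}
\begin{equation}\label{tame}
w(g)=2^{-\gamma}|p+\ve|_\ell^\beta\bigl(1+O(1/p)\bigr),\qquad\lambda(g)=\bigl(\ve,\tfrac12(p+\ve)_{\ell'}\bigr).
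\end{equation}

\begin{lemma}\label{wild}
Hypothesis \textup{(i)} of Proposition \ref{mean} holds, and
\begin{equation}\label{nontame}
\sum_{\text{non-tame atoms }g}w(g)N(g)^{-\sigma}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $u_p=|p^2-1|_\ell^{-\tau}=\max_\ve|p+\ve|_\ell^{-\tau}$. For $s>\max(1,x)$ we have $\sum_{n\geq1}|n|_\ell^{-x}n^{-s}\leq\zeta(s)\sum_{k\geq0}\ell^{k(x-s)}<\infty$. Hence
\begin{equation}\label{up}
\sum_pu_p\,p^{-s}<\infty\quad(s>1),\qquad\sum_pu_p^2\,p^{-2\sigma}<\infty.
\end{equation}
Let $g$ be an atom at $p$ of type $(i,j)$. By \eqref{size}, the factor $|\mu^*(g)|_\ell^\beta$ is at most $u_p$ if $p\neq\ell$, and at most $\ell^{j\tau}$ if $p=\ell$. The rest of $w(g)N(g)^{-\sigma}$ is
\[
\Bigl(\frac{\mu^*(g)}{N(g)}\Bigr)^\gamma N(g)^{-\sigma}\asymp\begin{cases}p^{-j\sigma-i(\sigma+\gamma)},&N=D,\\ p^{-j\sigma},&N=\mu^*,\end{cases}
\]
where $\sigma+\gamma>0$. There are $O(j+1)$ atoms for given $p$ and $j$. So the primes $2$ and $\ell$ contribute a finite amount to \eqref{nontame}, as $\sigma>\tau$. Any other prime contributes $O(u_pp^{-2\sigma})$ from $j\geq2$, and $O(u_pp^{-2\sigma-\gamma})$ from type $(1,1)$. Both $2\sigma$ and $2\sigma+\gamma$ exceed $1$, so \eqref{up} gives \eqref{nontame}. Finally, a tame atom has $w(g)N(g)^{-\sigma}\ll u_pp^{-\sigma}$, so (i) follows from \eqref{nontame} and \eqref{up}.
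\end{proof}

We turn to (ii). By \eqref{nontame} the non-tame atoms contribute $O(t^\sigma\log t)$ to $\Theta_b(t)$. For a tame atom,
\[
w(g)\log N(g)=2^{-\gamma}|p+\ve|_\ell^\beta\,(\log p+O(1)),
\]
and $N(g)\leq t$ means $p\leq t$ when $\nu=1$ and $p\leq2t-\ve$ when $\nu=2$. Lemma \ref{primes} and partial summation show that the terms $O(1)$ contribute $O(t/\log t)$. The same lemma then gives (ii), with
\[
\kappa_{(\ve,a/2)}=\nu^2\,2^{-\gamma}\alpha_{\ve,a}.
\]
These numbers sum to $\kappa$. At least $2(\ell-2)$ of them are positive, and $2(\ell-2)>|\cA|/2$ because $\ell\geq5$. No proper subgroup has so many elements, so (iii) holds. Proposition \ref{mean} yields
\begin{equation}\label{genus-asymp}
\sum_{N(G)\leq X,\ \lambda(G)=b}w(G)\sim\frac1{2(\ell-1)}\,\frac K{\Gamma(\kappa)}\,X(\log X)^{\kappa-1},\qquad b\in\cA.
\end{equation}

\subsection{The constant}\

We show that, with the primes taken in increasing order,
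\begin{equation}\label{euler}
\frac K{\Gamma(\kappa)}=\frac1{\Gamma(\kappa)}\prod_p\Bigl(1-\frac1p\Bigr)^\kappa\sum_{g\in\Omega_p}\frac{|\mu^*(g)|_\ell^\beta}{N(g)}\Bigl(\frac{\mu^*(g)}{N(g)}\Bigr)^\gamma.
\end{equation}
This is $C_{\ell,\beta,\gamma}$ when $N=D$, and $C'_{\ell,\beta}$ when $N=\mu^*$. The former is the product in \cite[Thm.~A$'$]{GGSWb}, since each $g\in\Omega_p$ contains exactly one class of determinant $D(g)$.

Put $Z_p(s)=(1-p^{-s})^\kappa\sum_{g\in\Omega_p}w(g)N(g)^{-s}$. As $\zeta(s)\sim1/(s-1)$, we have $K=\lim_{s\downarrow1}\prod_pZ_p(s)$. Let $f(p)=\nu^22^{-\gamma}\sum_\ve|p+\ve|_\ell^\beta$. By \eqref{tame}, \eqref{up} and Lemma \ref{wild},
\[
\log Z_p(s)=\nu^{s-1}\,\frac{f(p)-\kappa}{p^s}+(\nu^{s-1}-1)\frac\kappa{p^s}+e_p(s),
\]
where the $e_p$ are continuous and $\sum_pe_p(s)$ converges uniformly on $[1,2]$. Lemma \ref{primes} and the prime number theorem give $\sum_{p\leq t}(f(p)-\kappa)\log p\ll t/\log t$, so $\sum_p(f(p)-\kappa)/p$ converges. By Abel's theorem, the sum of the first terms is continuous at $s=1$ from the right. The second terms vanish at $s=1$, and for $s>1$ their sum is $O\bigl((s-1)\log\frac2{s-1}\bigr)$. Hence $K=\prod_pZ_p(1)$, which is \eqref{euler}.

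\subsection{Spinor genera}\

Define a multiplicative function $T$ by $T=4$ on $\Omega_2$, $T=2$ on exceptional atoms, and $T=1$ elsewhere. Put $N'=N/T$ and $w'=T^2w$. By Lemma \ref{spinor}, $\sg(G)$ is a power of $2$ not exceeding $T(G)$, and
\[
N(S)\geq N'(G)\quad(S\subseteq G),\qquad\sum_{S\subseteq G}w(S)=\sg(G)^{1-\gamma}w(G)\leq w'(G).
\]
So the genera with $\sg(G)>1$ contribute at most
\[
W(X)=\sum_{N'(G)\leq X,\ \sg(G)>1}w'(G)
\]
to the sum in \eqref{genus-asymp}, and likewise to its analogue for spinor genera. The other genera contribute equally to the two sums. The next proposition therefore shows that \eqref{genus-asymp} also holds with $S$ in place of $G$.

\begin{proposition}
$W(X)=o\bigl(X(\log X)^{\kappa-1}\bigr)$.
\end{proposition}

\begin{proof}
Fix $y\geq2$. Let $\rho$ run over the finitely many nontrivial primitive real characters of conductor dividing $8\prod_{2<p\leq y}p$. We obtain further multiplicative weights from $w'$ by giving some atoms weight zero:
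\begin{enumerate}[label=\upshape\arabic*.]
\item for $w'_y$, the exceptional atoms at primes $p>y$;
\item for $w'_\rho$, the tame atoms at primes with $\rho(p)\neq1$.
\end{enumerate}
Suppose that $\sg(G)>1$. If $r(G)$ has a prime factor above $y$, then $w'_y(G)=0$. Otherwise $w'_\rho(G)=w'(G)$ for some $\rho$, by Lemma \ref{spinor}. Hence
\begin{equation}\label{majorant}
W(X)\leq\sum_{N'(G)\leq X}\Bigl(w'(G)-w'_y(G)+\sum_\rho w'_\rho(G)\Bigr).
\end{equation}

On atoms $T$ is bounded, and on tame atoms it equals $1$. So Lemma \ref{wild} and the verification of (ii) in Section \ref{sec:gen} hold for $N'$ with each of these weights, where for $w'_\rho$ we use Lemma \ref{primes} with $\cP=\{p:\rho(p)=1\}$. We apply Proposition \ref{mean} to each weight, with $\cA$ trivial.

For $w'_\rho$ the exponent lies strictly between $0$ and $\kappa$. This is because $\sum_\ve|p+\ve|_\ell^\beta\geq1$ for every $p$, while $\cP$ and its complement both have density $\frac12$. So $w'_\rho$ contributes $o(X(\log X)^{\kappa-1})$ to \eqref{majorant}.

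For $w'$ and $w'_y$ the exponent is $\kappa$. Let $K'$ and $K'_y$ be their constants. The two Euler products differ only by the deleted terms, and their factors at $p>y$ are at least $1$. Therefore
\[
\frac{K'_y}{K'}\geq1-\eta_y,\qquad\text{where}\quad\eta_y=\sum_{p>y}\ \sum_{\text{exceptional $g$ at $p$}}\frac{w'(g)}{N'(g)}.
\]
By \eqref{majorant}, the upper limit of $W(X)/(X(\log X)^{\kappa-1})$ is at most $K'\eta_y/\Gamma(\kappa)$. Finally $\eta_y\to0$ as $y\to\infty$, by \eqref{nontame}.
\end{proof}

\subsection{Conclusion and consequences}\

We have proved \eqref{genus-asymp} for genera and for spinor genera, with the constant \eqref{euler}. For $N=\mu^*$ this is Theorem \ref{thmB}. For $N=D$, the summand in Theorem \ref{thmA} is $wD^\gamma$. If $M(X)$ denotes the sum in \eqref{genus-asymp}, or its analogue for spinor genera, then the corresponding sum of $wD^\gamma$ is
\[
X^\gamma M(X)-\gamma\int_1^Xt^{\gamma-1}M(t)\,dt\sim\frac{X^\gamma M(X)}{1+\gamma},
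\]
since $\gamma>-1$. This proves Theorem \ref{thmA}.

For Corollary \ref{cor} take $\gamma=0$. The number of terms with $\ell^k\nmid\mu^*$ is at most $\ell^k$ times the sum with $\beta=1$. This is of smaller order than the sum with $\beta=0$, because $\alpha(\ell,1)<\alpha(\ell,0)$. The two equidistribution statements are the cases $\beta=0$ and $\beta=\infty$.\qed

\begin{remark}
For $N=\mu^*$ and $\beta=0$, the factor of \eqref{euler} at an odd prime is $(1-p^{-2})(1-p^{-1})^4(1+4p^{-1}-p^{-2})$. The value $\sum_{g\in\Omega_2}1/\mu^*(g)=392/3$ is recorded in \cite[Sec.~5.3]{GGSWb}. With it we get
\[
C'_{\ell,0}=\frac{49}{72\,\Gamma(8)\zeta(2)}\prod_{p\geq3}\Bigl(1-\frac1p\Bigr)^4\Bigl(1+\frac4p-\frac1{p^2}\Bigr),
\]
in agreement with the total found in that section. Each signature accounts for half of this, giving the fraction $49/144$. The fraction $49/24$ printed in \cite[Thm.~C]{GGSWb} corresponds to ordering by $\mu^*/6$.
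\end{remark}

\appendix

\section{Background results}\label{app}

\begin{theorem}[Siegel--Walfisz; {\cite[Cor.~5.29]{IK}}]
Let $B>0$. Uniformly for $t\geq2$, $q\geq1$ and $(a,q)=1$,
\[
\sum_{p\leq t,\ p\equiv a\ (\mathrm{mod}\ q)}\log p=\frac t{\varphi(q)}+O_B\Bigl(\frac t{(\log t)^B}\Bigr).
\]
\end{theorem}

A class with $(a,q)>1$ contains at most one prime, and in Lemma \ref{primes} it is absorbed by the error term.

\begin{theorem}[Karamata; {\cite[Sec.~XIII.5]{Fel}}]
Let $a_n\geq0$ and $x_n\geq1$, and let $K,\kappa>0$. If $\sum_na_nx_n^{-u}\sim Ku^{-\kappa}$ as $u\downarrow0$, then
\[
\sum_{x_n\leq X}a_n\sim\frac{K(\log X)^\kappa}{\Gamma(\kappa+1)}\qquad\text{as }X\to\infty.
\]
\end{theorem}

For \eqref{logmean} we take $u=s-1$, with $w(G)/N(G)$ as $a_n$ and $N(G)$ as $x_n$. The finitely many terms with $N(G)<1$ affect neither asymptotic formula.

\end{document}
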